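\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\gg{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\ssl{\mathfrak{sl}}
\def\lev{\mathfrak{l}}
\def\nn{\mathfrak{n}}
\def\uu{\mathfrak{u}}
\def\TT{\mathcal{T}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\addtocounter{section}{-1}

\begin{document}

\title[Canonical embeddings of tensor products]{Canonical embeddings of tensor products:\\ from Yangians to exceptional Lie algebras}
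\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chari--Fourier--Sagaki conjecture predicts that $V_\lambda\otimes V_\mu$ embeds into $V_{\lambda'}\otimes V_{\mu'}$ whenever $\lambda'+\mu'=\lambda+\mu$ and the second pair is more balanced on each coroot. We attach to such pairs a {\it canonical map} between the two tensor products. Its injectivity follows from the invertibility of an {\it exchange operator}, and it passes from a Levi subalgebra to the whole Lie algebra under a bound on the remaining coordinates of $\mu'$.

As a consequence, we prove the conjecture in types $F_4$ and $E_6$ whenever one specified coordinate of $\mu'$ exceeds the value of $\lambda'$ on the highest coroot, and in types $E_7$ and $E_8$ whenever two specified coordinates do. We do not prove the conjecture in full.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to a monotonicity property of tensor products of simple modules over a complex simple Lie algebra $\gg$. For dominant weights $\lambda,\mu,\lambda',\mu'$, write $(\lambda,\mu)\preceq(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and
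\begin{equation}\label{eq:order}
\min(\pa{\lambda}{\alpha^\vee},\pa{\mu}{\alpha^\vee})\le
\min(\pa{\lambda'}{\alpha^\vee},\pa{\mu'}{\alpha^\vee})
\end{equation}
for all positive roots $\alpha$.

\begin{conjecture}[\cite{CFS}]\label{con:CFS}
If $(\lambda,\mu)\preceq(\lambda',\mu')$, then $V_\lambda\otimes V_\mu$ is isomorphic to a submodule of $V_{\lambda'}\otimes V_{\mu'}$.
\end{conjecture}

For $\ssl_n$ this is the conjecture of Lam, Postnikov and Pylyavskyy, stated in \cite{DP}. The case $\lambda'=\mu'$ goes back to Okounkov \cite{Ok} and was proved for $\ssl_n$ in \cite{LPP}. The whole conjecture for $\ssl_n$ was proved by Speyer \cite{Sp}. Fusion products give a different approach; see \cite{BaKu} for rank two and \cite{DF} for types $A$ and $C$. The known cases in general type, such as that of multiples of a minuscule weight \cite{CFS}, are much more special. To our knowledge, the conjecture is open in each of the types $F_4$, $E_6$, $E_7$, $E_8$.

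We have two goals: to write down a map which should realize the embedding in all types, and to prove that it does so in a new range. We fall short of the full conjecture, and the range is as follows.

Let $\theta^\vee$ be the highest coroot. If {\it all} coordinates $\pa{\mu'}{\alpha_j^\vee}$ are at least $\pa{\lambda'}{\theta^\vee}$, then the multiplicities in $V_{\lambda'}\otimes V_{\mu'}$ are weight multiplicities of $V_{\lambda'}$, and the conjecture is elementary. We show (Main Theorem \ref{th:main}) that it holds as soon as
$$\pa{\mu'}{\alpha_j^\vee}>\pa{\lambda'}{\theta^\vee}$$
for the following vertices $j$ only, in the numbering of Bourbaki:

\noindent $\bullet$ in type $F_4$, for one of the vertices $j=2$, $j=3$;

\noindent $\bullet$ in type $E_6$, for the branch vertex $j=4$;

\noindent $\bullet$ in types $E_7$ and $E_8$, for $j=4$ and $j=6$.

\noindent The other coordinates of $\mu'$ are arbitrary, and so is the Weyl chamber containing $\mu-\lambda$. We also obtain the conjectured inequality for a range of individual components when $\mu'$ is not large (Theorem \ref{th:components}). This includes components of Okounkov's pairs $\lambda'=\mu'$ (Corollary \ref{cor:dominant}).

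More precisely, put $\xi=\lambda'-\lambda$. The module $\Hom(V_\lambda,V_{\lambda'})$ contains exactly one copy of the simple module with extremal weight $\xi$, by a classical result of \cite{PRV}. Contracting it with the dual copy in $\Hom(V_\mu,V_{\mu'})$, we get the {\it canonical map}
$$\Phi^\xi_{\lambda,\mu}:V_\lambda\otimes V_\mu\to V_{\lambda'}\otimes V_{\mu'}\ .$$
For $\xi=\mu-\lambda$ it acts between modules of the same dimension, and we call it the {\it exchange operator}. Its invertibility would imply Conjecture \ref{con:CFS} (Proposition \ref{pr:reduction}). We prove invertibility for $\gl_n$ when $\mu-\lambda=a\varepsilon_k-b\varepsilon_l$, hence for all weights of $\ssl_3$ (Theorem \ref{th:type A}).

The need for an explicit map appears in the passage to exceptional types. The restriction of $V_\lambda$ to a Levi subalgebra $\lev$ depends on $\lambda$ in a complicated way, so an abstract embedding for $\lev$ has no evident extension. The canonical map does extend, and stays injective (Proposition \ref{pr:Levi}).

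The main outside ingredient is Molev's irreducibility criterion for Yangian modules \cite{Mo}; see also \cite{LNT,NT}. Lemma \ref{le:row} is an instance of the usual fusion construction of Yangian intertwiners. Quantum affine algebras were applied to Schur positivity for Kirillov--Reshetikhin modules in \cite{FH}. In our argument the exchange operator is written as the product of one intertwiner and the Hermitian adjoint of another.

\section{Canonical maps between tensor products}

\subsection{Definitions and notation}

In this section $\gg$ is the Lie algebra of a connected complex reductive group, and modules are finite-dimensional representations of that group. We fix Chevalley generators $e_i,f_i$, $i\in I$, and denote by $\nn^-$ the subalgebra generated by the $f_i$. The simple module with highest weight $\lambda$ is $V_\lambda$, and $v_\lambda$ is its highest weight vector. For a weight $\xi$, let $\xi^+$ be the dominant weight in its orbit under the Weyl group $W$. We write $A\doteq B$ if $A$ is a non-zero scalar multiple of $B$.

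For a module $M$, put $H(M)=M/\nn^-M$. The functor $H$ is exact, and the dimension of the weight space $H(M)(\nu)$ is the multiplicity $[M:V_\nu]$. The following description is standard (cf.\ \cite{PRV}).

\begin{claim}\label{cl:coinvariants}
The map $m\mapsto m\otimes v_\mu$ induces an isomorphism
$$M\Big/\sum_{i\in I}f_i^{\pa{\mu}{\alpha_i^\vee}+1}M\ \longrightarrow\ H(M\otimes V_\mu)\ ,$$
which shifts weights by $\mu$. In particular, $[M\otimes V_\mu:V_\nu]\le\dim M(\nu-\mu)$.
\end{claim}

\begin{proof}
We have $H(M\otimes V_\mu)=M\otimes_{U(\nn^-)}V_\mu$, where $M$ is a right module via the antipode. Moreover, $V_\mu$ is the quotient of $U(\nn^-)$ by the left ideal generated by the indicated powers of the $f_i$.
\end{proof}

We say that two weights $\xi,\zeta$ are {\it aligned} if $\pa{\xi}{\alpha^\vee}\pa{\zeta}{\alpha^\vee}\ge0$ for all roots $\alpha$.

\begin{claim}\label{cl:aligned}
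{}\quad
\begin{enumerate}
\item[(a)] If $\xi,\zeta$ are aligned, then they lie in a common closed Weyl chamber. In particular, $(\xi+\zeta)^+=\xi^++\zeta^+$.
\item[(b)] If $\xi,\zeta$ are aligned and $\lambda$, $\lambda+\xi+\zeta$ are dominant, then $\lambda+\xi$ and $\lambda+\zeta$ are dominant.
\item[(c)] Let $\lambda,\mu,\lambda+\xi,\mu-\xi$ be dominant. Then $(\lambda,\mu)\preceq(\lambda+\xi,\mu-\xi)$ if and only if $\xi$ and $\mu-\lambda-\xi$ are aligned.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), take any closed chamber containing $\xi+\zeta$. On each coroot positive for this chamber, the values of $\xi$ and $\zeta$ have non-negative sum and non-negative product, so both are non-negative. Parts (b) and (c) hold because $\xi,\zeta$ are aligned exactly when, on every coroot, the value of $\lambda+\xi$ lies between those of $\lambda$ and $\lambda+\xi+\zeta$.
\end{proof}

\subsection{Extremal tensor operators}

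\begin{lemma}[\cite{PRV}]\label{le:PRV}
If $\lambda$ and $\lambda+\xi$ are dominant, then $V_{\lambda+\xi}$ occurs in $V_{\xi^+}\otimes V_\lambda$ exactly once.
\end{lemma}

\begin{proof}
The weight space $V_{\xi^+}(\xi)$ is a line. Since $\xi$ is extremal, $\xi+m\alpha_i$ is not a weight of $V_{\xi^+}$ for $m>\max(0,-\pa{\xi}{\alpha_i^\vee})$. This maximum is at most $\pa{\lambda}{\alpha_i^\vee}$. Therefore, the line survives in the quotient from Claim \ref{cl:coinvariants}.
\end{proof}

Thus, for dominant $\lambda,\lambda'$, there is a unique submodule
$$\TT(\lambda,\lambda')\subset\Hom(V_\lambda,V_{\lambda'})$$
isomorphic to $V_{(\lambda'-\lambda)^+}$. The sum of the images of its elements and the intersection of their kernels are submodules. Hence
\begin{equation}\label{eq:nondegenerate}
\sum_{C\in\TT(\lambda,\lambda')}C(V_\lambda)=V_{\lambda'}\ ,\qquad
\bigcap_{C\in\TT(\lambda,\lambda')}\ker C=0\ .
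\end{equation}

\begin{lemma}\label{le:product}
Let $\xi,\zeta$ be aligned, and let $\lambda$ and $\mu=\lambda+\xi+\zeta$ be dominant. Then the composition maps
$$\TT(\lambda+\xi,\mu)\otimes\TT(\lambda,\lambda+\xi)\to\Hom(V_\lambda,V_\mu)\ ,$$
$$\TT(\lambda+\zeta,\mu)\otimes\TT(\lambda,\lambda+\zeta)\to\Hom(V_\lambda,V_\mu)\ ,$$
regarded as maps on $V_{\xi^+}\otimes V_{\zeta^+}$, are both non-zero multiples of the projection onto $V_{\xi^++\zeta^+}\cong\TT(\lambda,\mu)$.
\end{lemma}

\begin{proof}
By Claim \ref{cl:aligned}(a), the weight $\xi+\zeta$ is conjugate to $\xi^++\zeta^+$, so it has multiplicity one in $V_{\xi^+}\otimes V_{\zeta^+}$. By Claim \ref{cl:coinvariants}, the space of $\gg$-homomorphisms from $V_{\xi^+}\otimes V_{\zeta^+}$ to $\Hom(V_\lambda,V_\mu)$ has dimension at most one. All three maps belong to this space, and the composition maps are non-zero by \eqref{eq:nondegenerate}. The lemma is proved.
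\end{proof}

\subsection{From exchange operators to embeddings}

Suppose that $\lambda$, $\mu$, $\lambda+\xi$, $\mu-\xi$ are dominant. The modules $\TT(\lambda,\lambda+\xi)$ and $\TT(\mu,\mu-\xi)$ are simple and dual to each other, so their tensor product has a one-dimensional space of invariants.

\begin{definition}
The {\it canonical map} is a non-zero invariant
\begin{equation}\label{eq:Phi}
\Phi^\xi_{\lambda,\mu}=\sum_sC_s\otimes D_s:\ V_\lambda\otimes V_\mu\to V_{\lambda+\xi}\otimes V_{\mu-\xi}\ ,
\end{equation}
where $\{C_s\}$ and $\{D_s\}$ are dual bases of $\TT(\lambda,\lambda+\xi)$ and $\TT(\mu,\mu-\xi)$. The {\it exchange operator} is
$$R_{\lambda,\mu}:=\Phi^{\mu-\lambda}_{\lambda,\mu}:\ V_\lambda\otimes V_\mu\to V_\mu\otimes V_\lambda\ .$$
\end{definition}

These are non-zero $\gg$-homomorphisms, defined up to a scalar. We equip simple modules with Hermitian inner products invariant under a maximal compact subgroup, and denote adjoints by $\dagger$.

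\begin{lemma}\label{le:properties}
Whenever the maps below are defined, one has:
\begin{enumerate}
\item[(a)] $(\Phi^\xi_{\lambda,\mu})^\dagger\doteq\Phi^{-\xi}_{\lambda+\xi,\mu-\xi}$.
\item[(b)] $\Phi^\zeta_{\lambda+\xi,\mu-\xi}\circ\Phi^\xi_{\lambda,\mu}\doteq\Phi^{\xi+\zeta}_{\lambda,\mu}$ if $\xi$ and $\zeta$ are aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking adjoints sends a submodule of $\Hom(V_\lambda,V_{\lambda'})$ to a submodule of $\Hom(V_{\lambda'},V_\lambda)$ isomorphic to its dual. So it sends $\TT(\lambda,\lambda')$ to $\TT(\lambda',\lambda)$, and (a) follows.

To prove (b), put $N=V_{\xi^+}\otimes V_{\zeta^+}$ and apply Lemma \ref{le:product} to $(\xi,\zeta)$ and to $(-\xi,-\zeta)$. The composition in (b) is proportional to the image of the identity element of $N\otimes N^*$ under the projections of $N$ onto $V_{\xi^++\zeta^+}$ and of $N^*$ onto its dual. Since $V_{\xi^++\zeta^+}$ occurs in $N$ once, this image is a non-zero invariant. The lemma is proved.
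\end{proof}

\begin{proposition}\label{pr:reduction}
Let $(\lambda,\mu)\preceq(\lambda',\mu')$ and $\xi=\lambda'-\lambda$. If $R_{\mu',\mu}$ is invertible, then $\Phi^\xi_{\lambda,\mu}$ is injective.
\end{proposition}

\begin{proof}
Put $\zeta=\mu'-\lambda=\mu-\lambda'$. By Claim \ref{cl:aligned}(c), it is aligned with $\xi$. Choose isomorphisms
$$C:V_{\xi^+}\to\TT(\lambda,\lambda'),\qquad C':V_{\xi^+}\to\TT(\mu',\mu),$$
$$Z:V_{\zeta^+}\to\TT(\lambda,\mu'),\qquad Z':V_{\zeta^+}\to\TT(\lambda',\mu)\ .$$
By Lemma \ref{le:product}, we can scale them so that $C'(v)Z(z)=Z'(z)C(v)$ for all $v,z$.

Let $\{v_s\}$ be a basis of $V_{\xi^+}$ and $\{D_s\}$ the dual basis of $\TT(\mu,\mu')$. We may take
$$\Phi^\xi_{\lambda,\mu}=\sum_s C(v_s)\otimes D_s\ ,\qquad R_{\mu',\mu}=\sum_sC'(v_s)\otimes D_s\ .$$
Therefore,
$$R_{\mu',\mu}\circ(Z(z)\otimes1)=(Z'(z)\otimes1)\circ\Phi^\xi_{\lambda,\mu}\ .$$
If $\Phi^\xi_{\lambda,\mu}(x)=0$, it follows that $(Z(z)\otimes1)x=0$ for all $z$, and then $x=0$ by \eqref{eq:nondegenerate}. The proposition is proved.
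\end{proof}

\section{Exchange operators in type $A$}

\subsection{Yangian operators}

In this section $\gg=\gl_n$, with the standard basis $E_{ij}$, and weights are written as $\lambda=\sum\lambda_i\varepsilon_i$. Let $e_{ij}\in\End(\CC^n)$ be the matrix units. For a module $M$, put
$$X_M=\sum_{i,j}e_{ji}\otimes E_{ij}\in\End(\CC^n\otimes M)\ .$$
The matrix entries of $X_MX_N\in\End(\CC^n\otimes M\otimes N)$ are the operators
$$Y_{ij}=\sum_kE_{kj}\otimes E_{ik}\in\End(M\otimes N)\ .$$
We say that a subspace of $M\otimes N$ is a {\it $Y$-submodule} if it is stable under $\gl_n$ and under all $Y_{ij}$. A {\it $Y$-homomorphism} is a map commuting with these operators.

Up to the order of the factors, these operators generate the action of the Yangian of $\gl_n$ on the tensor product of the evaluation modules given by $t_{ij}(u)\mapsto\delta_{ij}+E_{ij}u^{-1}$. So we can state the criterion of \cite{Mo} in the following form. Two disjoint sets $A,B\subset\ZZ$ are {\it crossing} if there are $a,a'\in A$ and $b,b'\in B$ with $a<b<a'<b'$ or $b<a<b'<a'$.

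\begin{theorem}[{\cite[Theorem 1.1]{Mo}}]\label{th:Molev}
For a dominant weight $\lambda$, put $A_\lambda=\{\lambda_i-i+1:1\le i\le n\}$. Then $V_\lambda\otimes V_\mu$ has no proper non-zero $Y$-submodules if and only if $A_\lambda\setminus A_\mu$ and $A_\mu\setminus A_\lambda$ are not crossing.
\end{theorem}

The next result says that interchanging the $m$-th coordinates of two highest weights, in the appropriate direction, is compatible with the operators $Y_{ij}$.

\begin{lemma}\label{le:row}
Let $\kappa,\kappa'$ be dominant weights with $c:=\kappa_m-\kappa'_m\ge0$. Assume that $\nu=\kappa-c\varepsilon_m$ and $\nu'=\kappa'+c\varepsilon_m$ are dominant. Then
$$\Phi^{-c\varepsilon_m}_{\kappa,\kappa'}:V_\kappa\otimes V_{\kappa'}\to V_\nu\otimes V_{\nu'}$$
is a $Y$-homomorphism.
\end{lemma}

\begin{proof}
We may assume that $c>0$. Let $S=V_{c\varepsilon_1}$ be the space of symmetric tensors in $(\CC^n)^{\otimes c}$. By \eqref{eq:Phi}, our map is $(1\otimes\pi)\circ(\iota\otimes1)$, where
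$$\iota:V_\kappa\to V_\nu\otimes S\ ,\qquad \pi:S\otimes V_{\kappa'}\to V_{\nu'}$$
are non-zero $\gl_n$-homomorphisms. We extend $\pi$ to $(\CC^n)^{\otimes c}\otimes V_{\kappa'}$ by symmetrization. Put
$$x=\nu_m-m+1=\kappa'_m-m+1\ .$$

For $1\le t\le c$, let $\Omega_t$ be the operator $\sum E_{ij}\otimes E_{ji}$ acting on $V_\nu$ and the $t$-th factor $\CC^n$. Let $\Omega'_t$ be the same operator acting on the $t$-th factor and $V_{\kappa'}$. Recall that $\sum E_{ij}\otimes E_{ji}$ acts on $V_{\nu+\varepsilon_i}\subset V_\nu\otimes\CC^n$ as the scalar $\nu_i-i+1$.

The module $V_\kappa$ can occur in $V_{\nu+\varepsilon_i}\otimes(\CC^n)^{\otimes(c-1)}$ only if $c\varepsilon_m-\varepsilon_i$ is a weight of the tensor power, that is, only if $i=m$. Hence $(\Omega_1-x)\iota=0$. The same argument applies to $\pi$. By the symmetry in the $c$ factors,
\begin{equation}\label{eq:contents}
(\Omega_t-x)\iota=0\ ,\qquad \pi(\Omega'_t-x)=0\qquad(1\le t\le c)\ .
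\end{equation}

Now we work in $\CC^n\otimes V_\nu\otimes(\CC^n)^{\otimes c}\otimes V_{\kappa'}$. Let $X_1,X_2,X_3$ be the operators $X_M$ for the modules $V_\nu$, $(\CC^n)^{\otimes c}$, $V_{\kappa'}$. Then $X_2=\sum_tP_t$, where $P_t$ interchanges the auxiliary copy of $\CC^n$ with the $t$-th factor. Since $X_1P_t=P_t\Omega_t$ and $P_tX_3=\Omega'_tP_t$, equations \eqref{eq:contents} give
$$(X_1-x)X_2\,\iota=0\ ,\qquad \pi\,X_2(X_3-x)=0\ .$$
Consequently,
$$\pi\big((X_1+X_2)X_3-X_1(X_2+X_3)\big)\iota
=\pi\big(X_2(X_3-x)-(X_1-x)X_2\big)\iota=0\ .$$
As $\iota$ and $\pi$ commute with $\gl_n$, this says that our map intertwines $X_{V_\kappa}X_{V_{\kappa'}}$ with $X_{V_\nu}X_{V_{\nu'}}$. The lemma is proved.
\end{proof}

\subsection{Invertibility for weights differing in two coordinates}

\begin{theorem}\label{th:type A}
Let $\lambda$ and $\mu=\lambda+a\varepsilon_k-b\varepsilon_l$ be dominant weights of $\gl_n$, where $k\ne l$ and $a,b\ge0$. Then $R_{\lambda,\mu}$ is invertible.
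\end{theorem}

\begin{proof}
First, we show that $V_\lambda\otimes V_\mu$ and $V_\mu\otimes V_\lambda$ have no proper non-zero $Y$-submodules. Put $x_i=\lambda_i-i+1$. Then
$$A_\lambda\setminus A_\mu\subset\{x_k,x_l\}\ ,\qquad A_\mu\setminus A_\lambda\subset\{x_k+a,x_l-b\}\ .$$
If $k<l$, then $x_k+a\ge x_k>x_l\ge x_l-b$. If $k>l$, then $x_l\ge x_l-b>x_k+a\ge x_k$, because $\mu$ is dominant. In both cases the sets are not crossing, and Theorem \ref{th:Molev} applies.

The weights $a\varepsilon_k$ and $-b\varepsilon_l$ are aligned. So $\kappa=\lambda+a\varepsilon_k$ and $\kappa'=\lambda-b\varepsilon_l$ are dominant by Claim \ref{cl:aligned}(b). We have $\kappa_k-\kappa'_k=a$ and $\kappa_l-\kappa'_l=b$. Put $M=V_\kappa\otimes V_{\kappa'}$. By Lemma \ref{le:row}, the maps
$$p=\Phi^{-a\varepsilon_k}_{\kappa,\kappa'}:M\to V_\lambda\otimes V_\mu\ ,\qquad
p'=\Phi^{-b\varepsilon_l}_{\kappa,\kappa'}:M\to V_\mu\otimes V_\lambda$$
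are $Y$-homomorphisms. They are non-zero, hence surjective.

We claim that $\ker p=\ker p'$. Otherwise these are distinct maximal $Y$-submodules, so their sum is $M$, and $(p,p')$ maps $M$ onto the direct sum of the two targets. This is impossible, because the weight $\lambda+\mu=\kappa+\kappa'$ has multiplicity one in $M$ and in each target.

Finally, both parts of Lemma \ref{le:properties} give
$$R_{\lambda,\mu}\doteq\Phi^{-b\varepsilon_l}_{\kappa,\kappa'}\circ\Phi^{a\varepsilon_k}_{\lambda,\mu}\doteq p'\circ p^\dagger\ .$$
The map $p^\dagger$ is an isomorphism onto $(\ker p)^\perp=(\ker p')^\perp$, and $p'$ restricts to an isomorphism from this space onto $V_\mu\otimes V_\lambda$. The theorem is proved.
\end{proof}

Let us say that a weight $\xi$ of a simple Lie algebra is {\it tame} if either $\xi=0$, or the algebra is $\ssl_n$ and $\xi$ is the restriction of $a\varepsilon_k-b\varepsilon_l$ for some $k\ne l$ and $a,b\ge0$. All weights of $\ssl_2$ and $\ssl_3$ are tame: for $\ssl_3$, subtract the median of the three coordinates from each of them. The map $\Phi^0_{\lambda,\mu}$ is a scalar. Thus Proposition \ref{pr:reduction} and Theorem \ref{th:type A} imply the following.

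\begin{corollary}\label{cor:tame}
If $(\lambda,\mu)\preceq(\lambda+\xi,\mu-\xi)$ and $\xi$ is tame, then $\Phi^\xi_{\lambda,\mu}$ is injective.
\end{corollary}

\section{From Levi subalgebras to exceptional Lie algebras}

\subsection{Extension of canonical maps}

From now on $\gg$ is simple and the corresponding group is simply connected. Fix a decomposition $I=K\sqcup J$. Let $\lev\oplus\uu$ be the standard parabolic subalgebra whose Levi factor $\lev$ has the simple roots $\alpha_i$, $i\in K$, and let $W_K$ be the Weyl group of $\lev$.

Let $z$ be the element of the Cartan subalgebra with $\alpha_i(z)=0$ for $i\in K$ and $\alpha_j(z)=1$ for $j\in J$. Denote by $V^K_\lambda\subset V_\lambda$ the eigenspace of $z$ with the largest eigenvalue, which is $\lambda(z)$. It is the simple $\lev$-module with highest weight $\lambda$, and it coincides with the space of $\uu$-invariants in $V_\lambda$.

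We say that a weight $\xi$ is {\it $\uu$-positive} if $\pa{\xi}{\alpha^\vee}\ge0$ for all roots $\alpha$ of $\uu$. Since $W_K$ permutes these roots, the $\lev$-dominant element of $W_K\xi$ is then dominant for $\gg$. Hence $\xi^+\in W_K\xi$ and $\xi^+(z)=\xi(z)$.

\begin{proposition}\label{pr:Levi}
Let $\lambda$, $\mu$, $\lambda'=\lambda+\xi$, $\mu'=\mu-\xi$ be dominant, and let $\xi$ be $\uu$-positive. Then $\Phi^\xi_{\lambda,\mu}$ restricts to a map
$$\Psi:V_\lambda\otimes V^K_\mu\to V_{\lambda'}\otimes V^K_{\mu'}\ .$$
If the canonical map $V^K_\lambda\otimes V^K_\mu\to V^K_{\lambda'}\otimes V^K_{\mu'}$ of the Lie algebra $\lev$ is injective, then so is $\Psi$.
\end{proposition}

\begin{proof}
In \eqref{eq:Phi}, choose the $C_s$ to be eigenvectors of $z$. Their eigenvalues are $\xi(z)-m_s$ with $m_s\ge0$. Then $D_s$ has the eigenvalue $-\xi(z)+m_s$, so it sends $V^K_\mu$ to the eigenspace of $z$ in $V_{\mu'}$ with the eigenvalue $\mu'(z)+m_s$. This eigenspace is zero if $m_s>0$, and it is $V^K_{\mu'}$ if $m_s=0$. This proves the first assertion and shows that
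$$\Psi=\sum_{s:\,m_s=0}C_s\otimes D_s\ .$$

The operators $C_s$ in this sum span a copy of $V^K_{\xi^+}$, and they send $V^K_\lambda$ to $V^K_{\lambda'}$. They do not all vanish on $V^K_\lambda$. Indeed, the map $V_{\xi^+}\otimes V_\lambda\to V_{\lambda'}$ is surjective, so it is surjective on the top eigenspaces of $z$. The operators $D_s$ in the sum span the dual $\lev$-module, and by \eqref{eq:nondegenerate} they do not all vanish on $V^K_\mu$.

By Lemma \ref{le:PRV} for $\lev$, the restrictions of these two families are dual bases of the corresponding spaces $\TT$ for $\lev$. Therefore, the restriction of $\Psi$ to $V^K_\lambda\otimes V^K_\mu$ is the canonical map of $\lev$.

Since $\Psi$ is a restriction of a $\gg$-homomorphism, its kernel is stable under $\uu$. If the kernel is non-zero, it contains a non-zero $\uu$-invariant vector by Engel's theorem. But $\uu$ acts trivially on $V^K_\mu$, so the $\uu$-invariants of $V_\lambda\otimes V^K_\mu$ form the space $V^K_\lambda\otimes V^K_\mu$, on which $\Psi$ is injective. The proposition is proved.
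\end{proof}

\subsection{Injectivity on isotypic components}

\begin{theorem}\label{th:components}
Let $(\lambda,\mu)\preceq(\lambda',\mu')$. Assume that $\xi=\lambda'-\lambda$ is $\uu$-positive and that its restriction to each simple factor of $\lev$ is tame. Let $\nu=\lambda+\mu-\sum_i\gamma_i\alpha_i$ be a dominant weight such that
\begin{equation}\label{eq:depth}
\min(\gamma_j,\pa{\lambda'}{\theta^\vee})\le\pa{\mu'}{\alpha_j^\vee}\qquad\text{for all }j\in J\ .
\end{equation}
Then $\Phi^\xi_{\lambda,\mu}$ is injective on the isotypic component of $V_\nu$. In particular,
$$[V_\lambda\otimes V_\mu:V_\nu]\le[V_{\lambda'}\otimes V_{\mu'}:V_\nu]\ .$$
\end{theorem}

\begin{proof}
The inequalities \eqref{eq:order} hold, in particular, for the roots of each simple factor of $\lev$. The canonical map of $\lev$ is the tensor product of the canonical maps of these factors, so it is injective by Corollary \ref{cor:tame}. By Proposition \ref{pr:Levi}, the $\lev$-homomorphism $\Psi$ is injective.

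Let $H_K$ be the analogue of the functor $H$ for $\lev$. The inclusions $V^K_\mu\subset V_\mu$ and $V^K_{\mu'}\subset V_{\mu'}$ give a commutative diagram
$$\begin{CD}
H_K(V_\lambda\otimes V^K_\mu)(\nu)@>{H_K(\Psi)}>>H_K(V_{\lambda'}\otimes V^K_{\mu'})(\nu)\\
@VVV @VVV\\
H(V_\lambda\otimes V_\mu)(\nu)@>{H(\Phi^\xi_{\lambda,\mu})}>>H(V_{\lambda'}\otimes V_{\mu'})(\nu)
\end{CD}$$
Its top arrow is injective because $H_K$ is exact. Its vertical arrows are surjective by Claim \ref{cl:coinvariants}.

Let us show that the right arrow is injective. Put $m_i=\pa{\mu'}{\alpha_i^\vee}$. By Claim \ref{cl:coinvariants}, this arrow is the component of weight $\nu-\mu'=\lambda'-\sum\gamma_i\alpha_i$ of the projection
$$V_{\lambda'}\Big/\sum_{i\in K}f_i^{m_i+1}V_{\lambda'}\ \longrightarrow\ V_{\lambda'}\Big/\sum_{i\in I}f_i^{m_i+1}V_{\lambda'}\ .$$
So it suffices to check that $f_j^{m_j+1}V_{\lambda'}$ has no non-zero vectors of this weight for $j\in J$. This is clear if $\gamma_j\le m_j$. Otherwise $\pa{\lambda'}{\theta^\vee}\le m_j$ by \eqref{eq:depth}. Every weight $\beta$ of $V_{\lambda'}$ satisfies
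$$\pa{\beta}{\alpha_j^\vee}\le\max_{w\in W}\pa{\lambda'}{w\alpha_j^\vee}\le\pa{\lambda'}{\theta^\vee}\ ,$$
so in this case $f_j^{m_j+1}$ acts on $V_{\lambda'}$ by zero.

Thus the composition of the top and right arrows is injective. Since the left arrow is surjective, the bottom arrow is injective. By the exactness of $H$, the kernel of $\Phi^\xi_{\lambda,\mu}$ does not contain $V_\nu$. The theorem is proved.
\end{proof}

We say that a non-empty subset $J\subset I$ is {\it separating} if every connected component of $I\setminus J$ has type $A_1$ or $A_2$. For such $J$, the tameness assumption in Theorem \ref{th:components} always holds.

\begin{example}\label{ex:separating}
In the numbering of Bourbaki, the following sets are separating:
$$\begin{array}{c|c|c}
\gg&J&I\setminus J\\ \hline
F_4&\{2\}\text{ or }\{3\}&A_1+A_2\\
E_6&\{4\}&A_1+2A_2\\
E_7&\{4,6\}&3A_1+A_2\\
E_8&\{4,6\}&2A_1+2A_2
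\end{array}$$
\end{example}

A dominant weight is $\uu$-positive for every $J$, and any two dominant weights are aligned. This gives the following corollary; for $\xi=\zeta$ it is Okounkov's inequality for the indicated components.

\begin{corollary}\label{cor:dominant}
Let $J$ be separating, and let $\lambda,\xi,\zeta$ be dominant. Then
$$[V_\lambda\otimes V_{\lambda+\xi+\zeta}:V_\nu]\le[V_{\lambda+\xi}\otimes V_{\lambda+\zeta}:V_\nu]$$
for each dominant $\nu=2\lambda+\xi+\zeta-\sum\gamma_i\alpha_i$ such that $\gamma_j\le\pa{\lambda+\zeta}{\alpha_j^\vee}$ for all $j\in J$.
\end{corollary}

\subsection{Embeddings of tensor products}

We can now prove the result announced in the introduction.

\begin{maintheorem}\label{th:main}
Let $\gg$ be a simple Lie algebra and let $J\subset I$ be separating. Suppose that $(\lambda,\mu)\preceq(\lambda',\mu')$ and
$$\pa{\mu'}{\alpha_j^\vee}>\pa{\lambda'}{\theta^\vee}\qquad\text{for all }j\in J\ .$$
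Then $V_\lambda\otimes V_\mu$ embeds into $V_{\lambda'}\otimes V_{\mu'}$. More precisely, after possibly interchanging $\lambda$ and $\mu$, the canonical map $\Phi^{\lambda'-\lambda}_{\lambda,\mu}$ is injective.
\end{maintheorem}

\begin{proof}
Put $h=\pa{\lambda'}{\theta^\vee}$. By \eqref{eq:order} for the highest coroot, one of $\pa{\lambda}{\theta^\vee}$, $\pa{\mu}{\theta^\vee}$ is at most $h$. Interchanging $\lambda$ and $\mu$ if necessary, we assume that $\pa{\lambda}{\theta^\vee}\le h$. Then both $\lambda$ and $\lambda'$ take values at most $h$ on all positive coroots.

Let $\alpha$ be a root of $\uu$. The coroot $\alpha^\vee$ involves some $\alpha_j^\vee$ with $j\in J$, so $\pa{\mu'}{\alpha^\vee}>h$. Since $\lambda+\mu=\lambda'+\mu'$, inequality \eqref{eq:order} implies
$$\max(\pa{\lambda}{\alpha^\vee},\pa{\mu}{\alpha^\vee})\ge\pa{\mu'}{\alpha^\vee}>h\ .$$
The maximum must therefore be attained at $\mu$, and \eqref{eq:order} reads $\pa{\lambda}{\alpha^\vee}\le\pa{\lambda'}{\alpha^\vee}$. Thus $\lambda'-\lambda$ is $\uu$-positive.

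Its restrictions to the simple factors of $\lev$ are tame because $J$ is separating, and \eqref{eq:depth} holds for all $\nu$. By Theorem \ref{th:components}, the canonical map is injective on every isotypic component. Theorem \ref{th:main} is proved.
\end{proof}

\begin{example}
Let $\gg$ be of type $E_6$, with fundamental weights $\omega_i$. For arbitrary dominant $\lambda,\xi$ and every integer $n>\pa{\lambda+\xi}{\theta^\vee}$, we obtain an embedding
$$V_\lambda\otimes V_{\lambda+\xi+n\omega_4}\hookrightarrow V_{\lambda+\xi}\otimes V_{\lambda+n\omega_4}\ .$$
At the five vertices other than $4$, the two pairs of weights differ only by the order of the factors. The same statement holds in type $F_4$ with $\omega_2$ or $\omega_3$ in place of $\omega_4$.
\end{example}

\section{Conjectures and open questions}

The restrictions on the weights enter our argument in two places: in Theorem \ref{th:type A} and in condition \eqref{eq:depth}. The following statement would remove both. Our evidence for it is limited to the cases proved above.

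\begin{conjecture}\label{con:exchange}
For each simple Lie algebra and all dominant weights $\lambda,\mu$, the exchange operator $R_{\lambda,\mu}$ is invertible.
\end{conjecture}

By Proposition \ref{pr:reduction}, Conjecture \ref{con:exchange} for $\gg$ implies Conjecture \ref{con:CFS} for $\gg$, with the canonical map as the embedding. Theorem \ref{th:type A} proves it for $\ssl_2$ and $\ssl_3$.

The next cases would already have consequences for the exceptional algebras. Removing the branch vertex from the diagrams $E_7$ and $E_8$ leaves $A_1+A_2+A_3$ and $A_1+A_2+A_4$. Therefore, Conjecture \ref{con:exchange} for $\ssl_4$ and $\ssl_5$ would allow one to take $J=\{4\}$ in Theorem \ref{th:main} for these two types as well. The numerical inequalities of \cite{Sp} do not suffice for this argument, since Proposition \ref{pr:Levi} requires the injectivity of the canonical map itself.

\end{document}
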